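\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\boldsymbol{\alpha}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of well-posedness and approximation of reflected McKean-Vlasov SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hinds, Sharma and Tretyakov proved that reflected McKean-Vlasov SDEs and their particle systems are well-posed in smooth non-convex domains, and that the particles converge to the mean-field limit at the rate $N^{-1/2}$. We give a short proof of these results at full strength. The exponential weight of Lions and Sznitman, normally used to cancel the local time terms, is replaced by one integration by parts against a running maximum. Existence, uniqueness and the rate of convergence then all follow from one contraction argument in $L^4$. No existence theorem for reflected SDEs is used: the only quoted fact about reflection is well-posedness of the deterministic Skorokhod problem.

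\medskip

\noindent {\bf Keywords:} reflected stochastic differential equations, McKean-Vlasov equations, non-convex domains, boundary local time, propagation of chaos.

\noindent {\bf AMS Classification:} 60H10 60J55 60K35 65C35.
\end{abstract}

\section{Introduction}

A McKean-Vlasov stochastic differential equation (SDE) describes a typical particle in a large system whose members interact through their empirical distribution. When the particles must stay in a region $\bar G$, as in constrained sampling and optimization, it is natural to reflect them at the boundary. One then needs to know that the equations have unique solutions, and how well $N$ particles approximate the limit.

Hinds, Sharma and Tretyakov settle both questions for bounded smooth domains which need not be convex. Their main result \cite[Theorems 3.1, 3.2 and 4.1]{HST} gives well-posedness of the mean-field equation and of the particle system when the coefficients are Lipschitz in space and in the $4$-Wasserstein distance. It also gives a strong error of order $N^{-1/2}$ when the dependence on the measure is controlled by finitely many integrals. Coefficients linear in the measure had been treated in \cite{Szn84}, and convex domains in \cite{Adams}. Singular drifts are considered in \cite{Wang}, and oblique reflection in time-dependent domains in \cite{WYZ}. Our purpose is to give a simpler proof of the three theorems just cited. The long-time results of \cite{HST} are not discussed.

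Let us recall where the difficulty lies. Suppose that $X$ and $X'$ are reflected processes with local times $L$ and $L'$. In a convex domain, the boundary terms in It\^o's formula for $|X_t-X'_t|^2$ are non-positive and can be dropped \cite{Tanaka}. In a smooth non-convex domain they are only bounded by
\begin{equation}\label{eq:bad}
2c\int_0^t |X_s-X'_s|^2\,(dL_s+dL'_s),
\end{equation}
and the random integrator prevents a direct use of Gronwall's lemma for moments. The proofs in \cite{HST,Szn84,WYZ} follow Lions and Sznitman \cite{LS} and cancel such terms by a weight of the form $\exp\{-2c(g(X_t)+g(X'_t))\}$, where $g$ increases in the direction of reflection. One must then expand the weight and its product with the squared distance, and estimate all the resulting terms, cross-variation included.

We do not cancel \eqref{eq:bad}. Instead we enlarge its integrand to the running maximum $Z_t=\sup_{s\le t}|X_s-X'_s|^2$, which is the quantity to be estimated anyway. Up to $ds$ and $dW$ terms with bounded coefficients, $dL$ is at most $dh(X)$ for any function $h$ whose inward normal derivative is at least $1$. Such a function can be chosen with $|h|\le\eps$. Since $Z$ is \emph{monotone} and starts at zero,
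\[
\int_0^t Z_s\,dh(X_s)=Z_t\,h(X_t)-\int_0^t h(X_s)\,dZ_s\le 2\eps Z_t .
\]
For small $\eps$ this term is absorbed by the left-hand side, and what remains is the usual estimate for SDEs in $\R^d$.

The second simplification is to take the coefficient process as the unknown. The proof in \cite{HST} quotes the existence theorem of \cite{LS} for reflected SDEs and a version with random coefficients \cite{Bouchard}. On top of these it builds a fixed point in a Wasserstein space over paths, a second fixed point for the particles, and a further Gronwall argument for the rate. Here both equations are fixed point problems for $\frac12$-contractions on closed subsets of $L^4$, and the rate is the error bound in Banach's theorem. We need neither of the quoted SDE theorems and no metric on laws of paths, and we use Gronwall's lemma once.

Several ingredients are classical. Iterating through the Skorokhod map goes back to \cite{Tanaka,LS}, and the estimate stated in Lemma~\ref{lem:stab} is essentially that of \cite[Lemma 3.1]{LS}. Expressing the local time by It\^o's formula is standard \cite{SV,LS}. The integration by parts is in the spirit of Garsia's lemma on increasing processes \cite[Chapter VI]{DM}, and the norm with an exponential factor in time is Bielecki's \cite{Bielecki}. For the particles we use the synchronous coupling \cite{Szn91} and the same fourth-moment computation as \cite{HST}. A common fixed point treatment of particles and limit, for additive noise, is developed in \cite{CDFM} following an idea of Tanaka. What we have not seen elsewhere is the proof of Lemma~\ref{lem:stab} by absorption of the local time.

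Section~\ref{sec:setup} introduces the equations. Well-posedness is proved in Section~\ref{sec:wp} and the rate of convergence in Section~\ref{sec:chaos}. The three theorems carry the same numbers as in \cite{HST}.

\section{Reflected McKean-Vlasov SDEs and their particle systems}\label{sec:setup}

Let $G\subset\R^d$ be a domain with inward unit normal $\nu$, and put $\nu=0$ away from $\partial G$. All norms $|\cdot|$, including those of matrices, are Euclidean. The set $\cP(\bar G)$ of probability measures on $\bar G$ carries the distance
\[
\W_4(\mu,\mu')=\inf\big\{(\E|U-U'|^4)^{1/4}:\ \cL_U=\mu,\ \cL_{U'}=\mu'\big\},
\]
where $\cL_U$ is the law of $U$. For $\mathbf x\in\bar G^N$ we write $\hat\mu_{\mathbf x}=\frac1N\sum_{l=1}^N\delta_{x^l}$. The obvious couplings give
\begin{equation}\label{eq:couplings}
\W_4^4(\cL_U,\cL_{U'})\le\E|U-U'|^4,\qquad
\W_4^4(\hat\mu_{\mathbf x},\hat\mu_{\mathbf y})\le\frac1N\sum_{l=1}^N|x^l-y^l|^4 .
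\end{equation}
We collect the drift and the diffusion coefficient in one map
\[
F=(b,\sigma):\R_+\times\bar G\times\cP(\bar G)\to\R^d\times\R^{d\times d}.
\]

Fix a probability space with a filtration $(\cF_t)$ satisfying the usual conditions. Given a $d$-dimensional $(\cF_t)$-Wiener process $W$ and an $\cF_0$-measurable $\xi\in\bar G$, the reflected McKean-Vlasov SDE is
\begin{equation}\label{eq:mv}
dX_t=b(t,X_t,\cL_{X_t})\,dt+\sigma(t,X_t,\cL_{X_t})\,dW_t+\nu(X_t)\,dL_t,\qquad X_0=\xi .
\end{equation}
A \emph{solution} is a continuous adapted pair $(X,L)$ which satisfies \eqref{eq:mv} and
\begin{equation}\label{eq:constraint}
X_t\in\bar G,\qquad L\text{ is non-decreasing},\qquad L_t=\int_0^t I_{\partial G}(X_s)\,dL_s .
\end{equation}
Given an $Nd$-dimensional $(\cF_t)$-Wiener process $(W^1,\dots,W^N)$ and $\cF_0$-measurable $\xi^1,\dots,\xi^N\in\bar G$, the particle system for $\mathbf X^N=(X^{1,N},\dots,X^{N,N})$ is
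\begin{equation}\label{eq:particles}
\begin{split}
dX^{i,N}_t={}&b(t,X^{i,N}_t,\hat\mu_{\mathbf X^N_t})\,dt+\sigma(t,X^{i,N}_t,\hat\mu_{\mathbf X^N_t})\,dW^i_t\\
&+\nu(X^{i,N}_t)\,dL^{i,N}_t,\qquad X^{i,N}_0=\xi^i,
\end{split}
\end{equation}
where each pair $(X^{i,N},L^{i,N})$ is continuous, adapted and satisfies \eqref{eq:constraint}.

\section{Well-posedness results}\label{sec:wp}

We treat \eqref{eq:mv} in Section~\ref{subsec:mv}, which contains all the stochastic calculus of the paper, and \eqref{eq:particles} in Section~\ref{subsec:particles}.

\subsection{Well-posedness of the mean-field equation}\label{subsec:mv}

The assumptions are those of \cite{HST}, except that the boundary need only be $C^2$ instead of $C^3$.

\begin{assumption}\label{as:domain}
$G$ is a bounded domain of class $C^2$.
\end{assumption}

\begin{assumption}\label{as:lip}
$F$ is continuous in $t$ and, for some $\Lambda>0$ and all values of the arguments,
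\[
|F(t,x,\mu)-F(t,y,\mu')|\le\Lambda\big(|x-y|+\W_4(\mu,\mu')\big).
\]
\end{assumption}

A bounded $C^2$ domain has a defining function, that is, some $\rho\in C^2(\R^d)$ with $G=\{\rho>0\}$, and with $\rho=0$ and $|\nabla\rho|\ge1$ on $\partial G$. Then $\nu=\nabla\rho/|\nabla\rho|$ on $\partial G$. By Taylor's formula there is $c>0$ such that $0\le\rho(y)\le\nabla\rho(x)\cdot(y-x)+c|x-y|^2$ for $x\in\partial G$ and $y\in\bar G$. This gives the exterior sphere condition
\begin{equation}\label{eq:sphere}
(x-y)\cdot\nu(x)\le c|x-y|^2,\qquad x\in\partial G,\quad y\in\bar G .
\end{equation}

We quote the following deterministic fact from \cite[Theorem 4.1]{Saisho}; see also \cite{LS} and \cite[Section 2]{AS}.

\begin{proposition}[Skorokhod problem]\label{prop:sk}
Let Assumption~\ref{as:domain} hold and let $T>0$. For every continuous $w:[0,T]\to\R^d$ with $w_0\in\bar G$, there is exactly one pair of continuous functions $(X,L)$ satisfying \eqref{eq:constraint} and $X_t=w_t+\int_0^t\nu(X_s)\,dL_s$. The map $w\mapsto X$ is continuous in the uniform norm.
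\end{proposition}

The hypotheses in \cite{Saisho} are conditions (A) and (B). Here (A) is \eqref{eq:sphere}, and (B) holds because $\nu(x)\cdot\nu(y)\ge\frac12$ for all sufficiently close $x,y\in\partial G$. Continuity of the map will serve only for measurability. Indeed, the proposition applies on every interval $[0,t]$, and $L_t$ is the total variation of $X-w$ on $[0,t]$, so an adapted input $w$ gives an adapted pair $(X,L)$.

\begin{theorem}\label{thm:mv}
Under Assumptions~\ref{as:domain} and~\ref{as:lip}, equation \eqref{eq:mv} has a solution $(X,L)$ on $[0,\infty)$, unique up to indistinguishability. It is adapted to the completed filtration generated by $\xi$ and $W$, and the law of $X$ is determined by that of $\xi$.
\end{theorem}

\begin{proof}
It is enough to work on an arbitrary interval $[0,T]$, since uniqueness makes the solutions on different intervals consistent. As $G$ is bounded, Assumption~\ref{as:lip} makes $F$ jointly continuous and bounded for $t\le T$, say $|F|\le M$. Let $\cH$ be the set of progressively measurable processes $\alpha=(a,\theta)$ on $[0,T]$, with values in $\R^d\times\R^{d\times d}$, such that $|\alpha|\le M$. We identify processes which agree $dt\otimes\mathbb P$-almost everywhere. For $\alpha\in\cH$, let $(X^\alpha,L^\alpha)$ solve the Skorokhod problem, path by path, for the input
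\[
w_t=\xi+\int_0^t a_s\,ds+\int_0^t\theta_s\,dW_s .
\]
We use the following estimate, which is proved below.

\begin{lemma}\label{lem:stab}
There is $K>0$, depending only on $G$, $M$ and $T$, such that for all $\alpha,\alpha'\in\cH$ and $t\le T$,
\begin{equation}\label{eq:stab}
\E\sup_{s\le t}|X^\alpha_s-X^{\alpha'}_s|^4\le K\int_0^t\E|\alpha_s-\alpha'_s|^4\,ds .
\end{equation}
\end{lemma}

For a process $U$ put
\[
\|U\|=\Big(\int_0^Te^{-\lambda t}\,\E|U_t|^4\,dt\Big)^{1/4},\qquad\lambda=(4\Lambda)^4K .
\]
With this norm $\cH$ is a closed subset of an $L^4$ space, hence complete. Multiplying \eqref{eq:stab} by $e^{-\lambda t}$ and integrating in $t$, we get
\begin{equation}\label{eq:small}
\|X^\alpha-X^{\alpha'}\|\le\Big(\frac K\lambda\Big)^{1/4}\|\alpha-\alpha'\|=\frac1{4\Lambda}\|\alpha-\alpha'\| .
\end{equation}
Define $\Phi(\alpha)_t=F(t,X^\alpha_t,\cL_{X^\alpha_t})$. This process is continuous, adapted and bounded by $M$, so $\Phi$ maps $\cH$ into itself. By Assumption~\ref{as:lip}, \eqref{eq:couplings} and \eqref{eq:small},
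\[
\|\Phi(\alpha)-\Phi(\alpha')\|\le2\Lambda\|X^\alpha-X^{\alpha'}\|\le\tfrac12\|\alpha-\alpha'\| .
\]
Thus $\Phi$ has a unique fixed point $\alpha$, and $(X^\alpha,L^\alpha)$ solves \eqref{eq:mv}. Conversely, let $(X,L)$ be any solution and put $\alpha'_t=F(t,X_t,\cL_{X_t})$. Then $(X,L)=(X^{\alpha'},L^{\alpha'})$ by Proposition~\ref{prop:sk}, so $\alpha'$ is a fixed point and equals $\alpha$. This proves uniqueness.

Finally, the iterates $\alpha^{(n)}=\Phi^n(0)$ are built from $\xi$ and $W$ alone. By induction, $X^{\alpha^{(n)}}$ is adapted to their completed filtration, and the law of $(\xi,W,X^{\alpha^{(n)}})$ is determined by that of $\xi$. Both properties pass to the limit $X$ by \eqref{eq:stab}. Then $L$ is adapted to this filtration too, being the total variation of the reflection term in \eqref{eq:mv}.
\end{proof}

It remains to prove Lemma~\ref{lem:stab}. Non-convexity is dealt with entirely by the next lemma, which concerns a single reflected process.

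\begin{lemma}\label{lem:local}
Let $\eps>0$ and $\alpha\in\cH$, and let $Z$ be a continuous, adapted, non-decreasing process with $Z_0=0$. Then, almost surely, for all $t\le T$,
\begin{equation}\label{eq:local}
\int_0^tZ_s\,dL^\alpha_s\le2\eps Z_t+C_\eps\int_0^tZ_s\,ds+\int_0^tZ_s\,\gamma_s\cdot dW_s ,
\end{equation}
where the constant $C_\eps$ depends only on $\eps$, $G$ and $M$, and $\gamma$ is progressively measurable with $|\gamma|\le C_\eps$.
\end{lemma}

\begin{proof}
Write $(X,L)=(X^\alpha,L^\alpha)$ and let $h=\eps\sin(\rho/\eps)$. Then $|h|\le\eps$ everywhere, and $\nu\cdot\nabla h=|\nabla\rho|\ge1$ on $\partial G$. It\^o's formula for $h(X)$ can be written as
\[
(\nu\cdot\nabla h)(X_s)\,dL_s=dh(X_s)+\beta_s\,ds+\gamma_s\cdot dW_s ,
\]
where $\beta=-a\cdot\nabla h(X)-\frac12\tr(\theta^\top\nabla^2h(X)\,\theta)$ and $\gamma=-\theta^\top\nabla h(X)$ are bounded by a constant $C_\eps$ of the stated kind. Multiply by $Z_s\ge0$ and integrate. The left-hand side is then at least $\int_0^tZ_s\,dL_s$. Since $Z$ is continuous and non-decreasing, the first term on the right is
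\[
\int_0^tZ_s\,dh(X_s)=Z_t\,h(X_t)-\int_0^th(X_s)\,dZ_s\le2\eps Z_t .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Let $\alpha=(a,\theta)$ and $\alpha'=(a',\theta')$, and put $\Delta=X^\alpha-X^{\alpha'}$ and $Z_t=\sup_{s\le t}|\Delta_s|^2$. Constants $C$ depend only on $G$, $M$ and $T$. By It\^o's formula, \eqref{eq:sphere} and $|\Delta|^2\le Z$,
\begin{align*}
|\Delta_t|^2\le{}&\int_0^t\big(2\Delta_s\cdot(a_s-a'_s)+|\theta_s-\theta'_s|^2\big)\,ds+2\int_0^t\Delta_s^\top(\theta_s-\theta'_s)\,dW_s\\
&+2c\int_0^tZ_s\,(dL^\alpha_s+dL^{\alpha'}_s).
\end{align*}
Apply Lemma~\ref{lem:local} to both local times, with $\eps=1/(16c)$. Collecting the $ds$ and $dW$ terms and using $2|\Delta||\alpha-\alpha'|\le Z+|\alpha-\alpha'|^2$, we obtain
\[
|\Delta_t|^2\le\tfrac12Z_t+\int_0^tu_s\,ds+\int_0^tv_s\cdot dW_s,\qquad
|u|+|v|\le C\big(Z+|\alpha-\alpha'|^2\big).
\]
Taking the supremum over $[0,t]$ and subtracting $\frac12Z_t$ gives
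\[
\tfrac12Z_t\le\int_0^t|u_s|\,ds+\sup_{r\le t}\Big|\int_0^rv_s\cdot dW_s\Big| .
\]
Hence, by the Cauchy-Schwarz inequality, Doob's inequality and the It\^o isometry,
\[
\E Z_t^2\le\E\int_0^t\big(8T|u_s|^2+32|v_s|^2\big)\,ds
\le C\int_0^t\big(\E Z_s^2+\E|\alpha_s-\alpha'_s|^4\big)\,ds .
\]
The process $Z$ is bounded because $G$ is, so Gronwall's lemma yields \eqref{eq:stab}.
\end{proof}

\subsection{Well-posedness of the particle system}\label{subsec:particles}

\begin{theorem}\label{thm:particles}
Under Assumptions~\ref{as:domain} and~\ref{as:lip}, the system \eqref{eq:particles} has a unique strong solution on $[0,\infty)$.
\end{theorem}

\begin{proof}
Fix $T$ and keep the notation above. For $\ba=(\alpha^1,\dots,\alpha^N)\in\cH^N$, let $\mathbf X^{\ba}$ be the vector whose $i$-th component $X^{\ba,i}$ is the process $X^{\alpha^i}$ built with $(\xi^i,W^i)$ in place of $(\xi,W)$. Give $N$-tuples of processes the norm $\|\ba\|=\max_i\|\alpha^i\|$, and define $\Phi_N:\cH^N\to\cH^N$ by
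\[
\Phi_N(\ba)^i_t=F\big(t,X^{\ba,i}_t,\hat\mu_{\mathbf X^{\ba}_t}\big).
\]
Each $W^i$ is an $(\cF_t)$-Wiener process, so \eqref{eq:small} holds for each component. By Assumption~\ref{as:lip} and the second inequality in \eqref{eq:couplings},
\begin{equation}\label{eq:contrN}
\|\Phi_N(\ba)-\Phi_N(\ba')\|\le2\Lambda\|\mathbf X^{\ba}-\mathbf X^{\ba'}\|\le\tfrac12\|\ba-\ba'\| .
\end{equation}
Thus $\Phi_N$ has a unique fixed point $\ba^N$. As before, Proposition~\ref{prop:sk} identifies solutions with fixed points, so $\mathbf X^N=\mathbf X^{\ba^N}$, with its local times, is the unique solution. It is strong because the iterates $\Phi_N^n(0)$ are built from the initial values and the Wiener processes alone.
\end{proof}

\section{Convergence of the particle system to its mean-field limit}\label{sec:chaos}

Neither the norm on $\cH$ nor the contraction factor in \eqref{eq:contrN} depends on $N$. To obtain the rate, it is therefore enough to show that independent copies of the mean-field solution give an approximate fixed point of $\Phi_N$. Fix $T>0$. We use the assumption of \cite[Section 4]{HST}.

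\begin{assumption}\label{as:int}
$F$ is continuous in $t$. There are $\Lambda_0>0$ and continuous functions $\phi_1,\dots,\phi_J$ on $[0,T]\times\bar G\times\bar G$, uniformly Lipschitz in the last variable, such that for $t\le T$ and all $x,y,\mu,\mu'$,
\[
|F(t,x,\mu)-F(t,y,\mu')|\le\Lambda_0\Big(|x-y|+\sum_{j=1}^J\Big|\int_{\bar G}\phi_j(t,x,z)\,(\mu-\mu')(dz)\Big|\Big).
\]
\end{assumption}

We may take the $\phi_j$ to be scalar, by passing to components. Each integral is at most a constant times $\W_4(\mu,\mu')$ in absolute value, so Assumption~\ref{as:lip} holds on $[0,T]$ and Section~\ref{sec:wp} applies there.

Let $\xi^1,\dots,\xi^N$ be independent copies of $\xi$. Let $X^i$ solve \eqref{eq:mv} with the data $(\xi^i,W^i)$ of the $i$-th particle, and put $\mathbf X=(X^1,\dots,X^N)$. By Theorem~\ref{thm:mv}, the $X^i$ are independent and identically distributed. Write $\mu_t=\cL_{X^i_t}$.

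\begin{lemma}\label{lem:lln}
Under Assumptions~\ref{as:domain} and~\ref{as:int}, there is $C>0$, independent of $N$, such that for all $i$ and $t\le T$,
\[
\Big(\E\big|F(t,X^i_t,\hat\mu_{\mathbf X_t})-F(t,X^i_t,\mu_t)\big|^4\Big)^{1/4}\le\frac C{\sqrt N}.
\]
\end{lemma}

\begin{proof}
Fix $t$, $i$ and $j$, and put
\[
D_l=\phi_j(t,X^i_t,X^l_t)-\int_{\bar G}\phi_j(t,X^i_t,z)\,\mu_t(dz).
\]
Then $|D_l|\le B:=2\max_j\sup|\phi_j|$. Given $X^i_t$, the variables $D_l$ with $l\ne i$ are independent and centred. Hence, in the expansion of $\E(\sum_{l\ne i}D_l)^4$, every term in which some index occurs exactly once vanishes. At most $3N^2$ terms remain, each at most $B^4$. Adding the term $l=i$, we find
\[
\Big(\E\Big|\frac1N\sum_{l=1}^ND_l\Big|^4\Big)^{1/4}\le\frac{3^{1/4}B}{\sqrt N}+\frac BN\le\frac{3B}{\sqrt N}.
\]
By Assumption~\ref{as:int}, the lemma holds with $C=3\Lambda_0JB$.
\end{proof}

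\begin{theorem}\label{thm:chaos}
Under Assumptions~\ref{as:domain} and~\ref{as:int}, there is $C>0$, independent of $N$, such that
\[
\max_{1\le i\le N}\Big(\E\sup_{t\le T}|X^{i,N}_t-X^i_t|^4\Big)^{1/4}\le\frac C{\sqrt N}.
\]
\end{theorem}

\begin{proof}
Define $\ba\in\cH^N$ by $\alpha^i_t=F(t,X^i_t,\mu_t)$. Then $\mathbf X^{\ba}=\mathbf X$, so Lemma~\ref{lem:lln} gives $\|\Phi_N(\ba)-\ba\|\le C/\sqrt N$. Since $\ba^N=\Phi_N(\ba^N)$, it follows from \eqref{eq:contrN} that
\[
\|\ba^N-\ba\|\le\|\Phi_N(\ba^N)-\Phi_N(\ba)\|+\|\Phi_N(\ba)-\ba\|\le\tfrac12\|\ba^N-\ba\|+\frac C{\sqrt N}.
\]
Thus $\|\ba^N-\ba\|\le2C/\sqrt N$, and by Lemma~\ref{lem:stab}, for every $i$,
\[
\E\sup_{t\le T}|X^{i,N}_t-X^i_t|^4\le Ke^{\lambda T}\|\ba^N-\ba\|^4\le\frac{16C^4Ke^{\lambda T}}{N^2}.\qedhere
\]
\end{proof}

\end{document}
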